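\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Additive Spanners in Quadratic Time by a Majority Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph $H$ of an unweighted, undirected graph $G$ is an additive $k$-spanner if no distance in $H$ exceeds the corresponding distance in $G$ by more than $k$. Knudsen [ICALP 2017] proved that an additive $8$-spanner with $O(n^{4/3})$ edges can be computed deterministically in $O(n^2)$ time. We give a simpler, self-contained proof of this theorem.

Knudsen's algorithm decides which paths to add by maintaining estimates of the distances in the growing spanner. Ours needs no such estimates. Each cluster center works alone, and keeps a path if at least half of the clustered nodes on it tell the center something new. In the end, each endpoint of a path can reach a majority of the clusters along it, and two majorities must meet.
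\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an undirected graph without weights, with $n$ nodes and $m$ edges. An \emph{additive $k$-spanner} of $G$, or just a \emph{$k$-spanner}, is a spanning subgraph $H$ such that
\[
  d_H(u,v)\le d_G(u,v)+k \qquad\text{for all } u,v\in V .
\]
One wants $k$ to be small, $H$ to be sparse, and the construction to be fast.

Baswana, Kavitha, Mehlhorn and Pettie \cite{BKMP} found $6$-spanners with $O(n^{4/3})$ edges in $O(mn^{2/3})$ time. Woodruff \cite{Woo} brought the time close to quadratic, using randomization and logarithmic factors in the size. Knudsen \cite{Knu17} removed the randomness and all logarithmic factors by allowing $k=8$. We give a simpler proof of that result, with the same guarantees (Table~\ref{tab:results}). The explicit bound on the size drops from $26n^{4/3}+n$ to $11n^{4/3}+n$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l|l}
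$k$ & Edges & Time & Type & Source\\ \hline
$6$ & $O(n^{4/3})$ & $O(mn^{2/3})$ & Deterministic & \cite{BKMP}\\
$6$ & $O(n^{4/3}\log^3 n)$ & $O(n^2\log^2 n)$ & Monte Carlo & \cite{Woo}\\
$8$ & $O(n^{4/3})$ & $O(n^2)$ & Deterministic & \cite{Knu17}, Theorem~\ref{thm:main}
\end{tabular}
\caption{Constructions of additive spanners with about $n^{4/3}$ edges.}
\label{tab:results}
\end{table}

\subparagraph{Related work}
Abboud and Bodwin \cite{AB} showed that the exponent $4/3$ cannot be lowered for any constant $k$. Knudsen \cite{Knu14} gave a very short existence proof for $6$-spanners with $O(n^{4/3})$ edges. It uses exact distances in both $G$ and the current spanner, and does not give quadratic time. More recent fast constructions treat $4$-spanners \cite{Qi} and weighted graphs \cite{LL}. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{Knu17}. That paper also applies the theorem to distance oracles. The application uses the spanner as a black box, and we do not revisit it.

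\subparagraph{Techniques}
The proof in \cite{Knu17} has two stages. The first clusters the graph and finds an almost shortest walk between every two cluster centers, using an idea that goes back to Aingworth et al.\ \cite{ACIM}. We keep this stage. Lemmas~\ref{lem:cluster} and~\ref{lem:walks} are Knudsen's, and we include their short proofs.

The second stage, which is most of the work, selects the walks to add. In \cite{Knu17} this is a version of the path-buying method of \cite{BKMP}. A table holds upper bounds on the distances between centers in the current spanner. It is tightened by the triangle inequality before every decision and updated from both ends of every path bought. The analysis bounds how often a path can return to a cluster, shows that each cluster on a bought path lowers some entry, and bounds how often an entry can be lowered.

We replace this stage by a greedy covering rule that each center runs independently. The rule never looks at the spanner, so the table and its analysis disappear. One count (Lemma~\ref{lem:labels}) gives both the running time and the size, and the pigeonhole principle gives the distortion.

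The rule has several precursors. Weighing the cost of a path against its benefit is from \cite{BKMP}. Charging a path to pairs consisting of an endpoint and a cluster is standard, and Bodwin and Vassilevska Williams \cite{BV} mark such pairs explicitly. Kadria and Lifshitz \cite{KL} use the fact that one of the two endpoints accounts for half of the gain. In these works each decision depends on the paths bought for other endpoints. Independent decisions occur in randomized constructions \cite{Woo,CPR}, which lose logarithmic factors. To our knowledge, using majorities to decouple the two endpoints is new.

\subparagraph{Preliminaries}
We write $d$ for $d_G$, $\Gamma(v)$ for the set of neighbours of $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. A walk may repeat nodes and edges. The graph is given by adjacency lists. We assume that it is connected, since components can be handled one at a time within the same bounds.

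\subparagraph{Overview}
Section~\ref{sec:clustering} builds the clusters and the walks. Section~\ref{sec:spanner} states the majority rule and proves Theorem~\ref{thm:main}.

\section{Clustering}
\label{sec:clustering}

We form clusters greedily. Let $R_i$ be the set of nodes outside the first $i$ clusters, so $R_0=V$. Let $G_i$ be the spanning subgraph of $G$ whose edges are those with at least one endpoint in $R_i$. Round $i=1,2,\ldots$ is as follows.
\begin{itemize}
\item Choose $u_i\in V$ to maximize $|\Gamma[u_i]\cap R_{i-1}|$. Stop if the maximum is less than $n^{1/3}$.
\item Otherwise form the cluster $C_i=\Gamma[u_i]\cap R_{i-1}$, put $c(v)=u_i$ for all $v\in C_i$, and compute a BFS tree $T_i$ from $u_i$ in $G_{i-1}$.
\end{itemize}
Let $\ell$ be the number of clusters formed. They are disjoint, so $\ell\le n^{2/3}$. We call $u_1,\ldots,u_\ell$ the \emph{centers}, and we call a node \emph{clustered} if it is not in $R_\ell$. A clustered node $v$ is equal or adjacent to $c(v)$. Every center is clustered, because $u_i\notin R_i$, although it may lie in an earlier cluster. The graph $G_\ell$ consists of the edges with an unclustered endpoint.

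\begin{lemma}
\label{lem:cluster}
The graph $G_\ell$ has at most $n^{4/3}$ edges, and the procedure takes $O(n^2)$ time.
\end{lemma}
\begin{proof}
Let $\mu_i=\max_{v\in V}|\Gamma[v]\cap R_i|$. Then $\mu_{i-1}=|C_i|$ for $1\le i\le\ell$, and $\mu_\ell<n^{1/3}$. Double counting gives
\[
  |E(G_i)|\le\sum_{x\in R_i}|\Gamma(x)|=\sum_{v\in V}|\Gamma(v)\cap R_i|\le n\mu_i ,
\]
which for $i=\ell$ is the first claim. Round $i$ builds $G_{i-1}$ and finds $u_i$ by scanning the adjacency lists of the nodes in $R_{i-1}$, and then runs at most one BFS. This takes $O(n+n\mu_{i-1})$ time. The total is $O(n\sum_i|C_i|+n^{4/3})=O(n^2)$.
\end{proof}

Let $h_i(v)$ be the depth of $v$ in $T_i$, or $\infty$ if $v\notin T_i$. For centers $a$ and $b$, possibly equal, take the least index $i$ that minimizes $h_i(a)+h_i(b)$. Define $W_{ab}$ to be the walk in $T_i$ that climbs from $a$ to the root and then descends to $b$. The choice of $i$ is symmetric in $a$ and $b$, so $W_{ba}$ is the reverse of $W_{ab}$.

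\begin{lemma}
\label{lem:walks}
The walk $W_{ab}$ exists and has length at most $d(a,b)+2$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $a$ to $b$. It meets a cluster, since $a$ is clustered. Let $C_i$ be the first cluster formed that meets $P$, and let $w\in C_i\cap P$. All nodes of $P$ lie in $R_{i-1}$. So $G_{i-1}$ contains $P$, and also the edge $u_iw$ unless $w=u_i$. Therefore
\[
  h_i(a)+h_i(b)\le (1+d(w,a))+(1+d(w,b))=d(a,b)+2 . \qedhere
\]
\end{proof}

\section{Constructing $8$-Spanners}
\label{sec:spanner}

We cannot afford to add every walk $W_{ab}$, so each center buys only some of its walks. Suppose that $a$ buys a walk that is at a clustered node $w$ after $j$ steps. Then $a$ can reach $c(w)$ in at most $j+1$ steps, and we record this by the label $(c(w),j)$. The center buys a walk if at least half of its labels are new. Only $O(\ell)$ labels are possible, so it pays for $O(\ell)$ edges. On a walk that it declines, it already owns most of the labels. The same is true of the other endpoint, so the two can meet at a center next to the walk.

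Formally, write $W_{ab}=(w_0,\ldots,w_L)$ and define its set of \emph{labels} as
\[
  X_{ab}=\{(c(w_j),\,j) : 0\le j\le L \text{ and } w_j \text{ is clustered}\}.
\]
There is exactly one label for each position $j$ that holds a clustered node. In particular $X_{ab}\neq\emptyset$, since $w_0=a$.

\medskip
\noindent\begin{minipage}{\linewidth}
\textbf{Algorithm 1}
\begin{tabbing}
0\quad\=\qquad\=\qquad\=\qquad\=\kill
1\>Let $H$ be $G_\ell$ plus the edge from $v$ to $c(v)$ for each clustered $v\ne c(v)$.\\
2\>For each center $a$:\\
3\>\>Set $S_a:=\emptyset$.\\
4\>\>For each center $b$:\\
5\>\>\>If $|X_{ab}\setminus S_a|\ge |X_{ab}|/2$:\\
6\>\>\>\>Add $W_{ab}$ to $H$ and set $S_a:=S_a\cup X_{ab}$.
\end{tabbing}
\end{minipage}
\medskip

\begin{lemma}
\label{lem:labels}
For any centers $a$ and $z$, the set $\bigcup_b X_{ab}$ contains at most five labels of the form $(z,j)$. Hence it contains at most $5\ell$ labels in all.
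\end{lemma}
\begin{proof}
Let $(z,j)\in X_{ab}$, and let $L$ be the length of $W_{ab}$. The node at position $j$ is within distance $1$ of $z$, so $d(a,z)\le j+1$ and $d(z,b)\le L-j+1$. By Lemma~\ref{lem:walks},
\[
  L-2\le d(a,b)\le d(a,z)+L-j+1 .
\]
Thus $d(a,z)-1\le j\le d(a,z)+3$.
\end{proof}

\begin{lemma}
\label{lem:time}
Algorithm 1 runs in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Store $H$ as an adjacency matrix. Store $S_a$ as one list of positions per center. By Lemma~\ref{lem:labels} these lists have length at most five, so looking up or inserting a label takes constant time. In each tree $T_i$, give every non-root node a pointer to its nearest clustered proper ancestor, which exists because the root is clustered. One top-down pass per tree does this in $O(n\ell)$ total time. (The pointers serve the purpose of the contracted trees in \cite{Knu17}.)

For a pair $a,b$, we find the tree $T_i$ of $W_{ab}$ by comparing $\ell$ sums. Following the pointers from $a$ and from $b$ lists the clustered nodes of the walk. Such a node $w$ has position $h_i(a)-h_i(w)$ on the way up and $h_i(a)+h_i(w)$ on the way down. This yields $X_{ab}$ in $O(|X_{ab}|)=O(\ell)$ time. An edge of $W_{ab}$ outside $G_\ell$ has two clustered endpoints, so it joins a listed node to its parent. Line 6 therefore takes $O(\ell)$ time too. All pairs together take $O(\ell^3)=O(n^2)$ time.
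\end{proof}

\begin{lemma}
\label{lem:stretch}
The final graph $H$ is an $8$-spanner of $G$.
\end{lemma}
\begin{proof}
When the algorithm ends, the following hold for all centers $a$ and $b$.
\begin{itemize}
\item[(i)] If $(z,j)\in S_a$, then $d_H(a,z)\le j+1$. Indeed, a walk added to $H$ leads from $a$ in $j$ steps to a node $w$ with $c(w)=z$, and $d_H(w,z)\le1$ by line 1.
\item[(ii)] More than half of $X_{ab}$ lies in $S_a$. Indeed, either the test in line 5 failed, or line 6 inserted all of $X_{ab}$, and $S_a$ never shrinks.
\end{itemize}
Let $W_{ab}=(w_0,\ldots,w_L)$ and let $J=\{j : w_j\text{ is clustered}\}$. By (ii), more than half of the $j\in J$ satisfy $(c(w_j),j)\in S_a$. By (ii) for the reversed walk $W_{ba}$, more than half satisfy $(c(w_j),L-j)\in S_b$. Some $j$ satisfies both. Passing through $c(w_j)$ and using (i) and Lemma~\ref{lem:walks}, we get
\begin{equation}
\label{eq:centers}
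  d_H(a,b)\le (j+1)+(L-j+1)\le d(a,b)+4 .
\end{equation}

Now let $P$ be a shortest path between arbitrary nodes $u$ and $v$. If it has no clustered node, then $P\subseteq G_\ell\subseteq H$. Otherwise let $x$ and $y$ be its first and last clustered nodes. The parts of $P$ before $x$ and after $y$ lie in $G_\ell$, and \eqref{eq:centers} gives
\[
  d_H(x,y)\le d_H(c(x),c(y))+2\le d(c(x),c(y))+6\le d(x,y)+8 .
\]
Hence $d_H(u,v)\le d(u,v)+8$.
\end{proof}

\begin{lemma}
\label{lem:size}
Line 6 adds at most $10\ell^2$ edges to $H$ in total.
\end{lemma}
\begin{proof}
An edge $w_jw_{j+1}$ of $W_{ab}$ can be new only if $w_j$ is clustered. So buying $W_{ab}$ adds at most $|X_{ab}|$ edges to $H$, while it adds at least $|X_{ab}|/2$ labels to $S_a$. By Lemma~\ref{lem:labels} we always have $|S_a|\le5\ell$. Each of the $\ell$ centers therefore adds at most $10\ell$ edges.
\end{proof}

Line 1 contributes at most $n^{4/3}+n$ edges, and $\ell^2\le n^{4/3}$. Lemmas~\ref{lem:cluster}, \ref{lem:time}, \ref{lem:stretch} and~\ref{lem:size} now give the result.

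\begin{theorem}
\label{thm:main}
For every unweighted, undirected graph on $n$ nodes, an additive $8$-spanner with at most $11n^{4/3}+n$ edges can be computed deterministically in $O(n^2)$ time.
\end{theorem}

\end{document}
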